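\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\op}{\operatorname}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\HH}{\op{HH}}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frm}{\mathfrak m}
\newcommand{\fru}{\mathfrak u}
\newcommand{\fre}{\mathfrak e}
\newcommand{\frq}{\mathfrak q}
\newcommand{\frk}{\mathfrak k}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remarkl}[subsection]{ }

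\begin{document}
\title[Graded covers for real reductive groups]{Existence and unicity of graded covers for real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The category of Harish-Chandra modules of a real reductive group has exactly one graded cover compatible with the center of the enveloping algebra and with translation functors. At a regular infinitesimal character, the center alone determines this cover up to an autoequivalence. The group need not be quasi-split or linear, and the infinitesimal character need not be integral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a real reductive group in Harish-Chandra's class, $K$ a maximal compact subgroup, $\frg$ the complexified Lie algebra and $Z$ the center of $\op U(\frg)$. The category $\HC$ of $(\frg,K)$-modules of finite length is the direct sum of the subcategories $\HC_\chi$ with generalized infinitesimal character $\chi$. Soergel \cite{So2} proposed to explain Vogan's character duality as a Koszul duality, which calls for graded versions of these categories. For category $\mathcal O$ and for complex groups, Rottmaier and Soergel \cite{RS} showed that the action of $Z$ singles out such a graded version. Here we treat all real groups.

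To have every translation functor available, we assume that the adjoint action of $G$ lifts to a homomorphism into the simply connected group $G_{\rm sc}$ with Lie algebra $[\frg,\frg]$. This can be arranged by a finite central extension of $G$, which only adds blocks to $\HC$. The terms in the following theorem are defined at the end of the introduction.

\begin{thm}[{\bf Graded covers of $\HC$}]\label{main}
\begin{enumerate}
\item The category $\HC$ has a graded cover compatible with the center and with translation.
\item Any two such graded covers are cover-equivalent.
\item Let $\chi$ be regular. Every graded cover of $\HC_\chi$ compatible with the center is cover-equivalent to the push-forward of the cover in {\rm(1)} along a $Z$-linear autoequivalence which fixes all isomorphism classes of simple objects. The same holds for each block of $\HC_\chi$.
\end{enumerate}
\end{thm}

\begin{cor}[{\bf Positivity is automatic}]\label{pos}
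A graded cover of a regular block which is compatible with the center comes from a grading on the basic algebra of the block whose radical lies in positive degrees.
\end{cor}

\begin{remarkl}
Part (3) assumes nothing about positivity, duality or translation functors. It says that the graded category is an invariant of the abelian category with its action of $Z$. Thus any two constructions which are homogeneous on the center, whether from weights on the flag variety or from extension algebras on the Langlands dual side, give equivalent graded categories. The hypothesis on the center is necessary. The principal block of $\op{SL}(2,\CC)$ is given by a quiver with monomial relations \cite{GP}, and its arrows may be given arbitrary degrees.
\end{remarkl}

\begin{remarkl}
The proof in \cite{RS} uses the Struktursatz, in other words translation to the most singular infinitesimal character. Bezrukavnikov and Vilonen \cite{BV} proved a Struktursatz, and constructed graded versions, for those regular integral blocks of quasi-split linear groups which are dual to a principal block. See \cite{Vi} for a discussion of the problem of constructing graded categories for real groups. If $G$ is not quasi-split, translation to the most singular character is zero, so a different method is needed.

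We work with one wall at a time. The main observation is that a grading which is trivial on the center is automatically compatible with a slight perturbation of each wall-crossing functor, and that the perturbation has no effect on projective objects. This gives (3). For (1) and (2) we average derivations over the integral Weyl group.

Several tools are borrowed. The use of tori to compare gradings follows \cite{Ro}, and the construction of a grading from Frobenius weights follows \cite{BGS}. Our averaging extends Bernstein's trace \cite{Be} from the center to derivations; compare the Weyl group action on centers in \cite{St2}. Graded translation functors for $\mathcal O$ are studied in \cite{St1}, and a unicity theorem for graded lifts of categorical actions is proved in \cite{LW}.
\end{remarkl}

\begin{remarkl}
We do not prove that the center alone suffices at singular characters, nor that the autoequivalence in (3) can be omitted. For complex groups both statements hold by \cite[1.3]{RS}.
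\end{remarkl}

\begin{defi}
We use the terminology of \cite{RS}. A {\bf graded cover} of a finite length category $\mathcal A$ is an abelian category $\tilde{\mathcal A}$ with a shift $[1]$, an exact functor $v:\tilde{\mathcal A}\to\mathcal A$ and an isomorphism $v\cong v[1]$, subject to two conditions. First, $\bigoplus_i\op{Hom}(X,Y[i])\to\op{Hom}(vX,vY)$ is bijective. Second, every epimorphism $X\to vY$ can be preceded by an epimorphism $vP\to X$ so that the composite comes from a morphism $P\to Y$.

A functor {\bf lifts} to given covers if it is covered by an additive functor commuting with the shifts, up to compatible isomorphisms as in \cite[4.2]{RS}. Two covers are {\bf cover-equivalent} if the identity functor lifts. The {\bf push-forward} along an equivalence is obtained by composing $v$ with it.
\end{defi}

\begin{remarkl}[{\bf Notation for weights}]
Let $\frh$ be a Cartan subalgebra with a choice of positive roots, and $\Lambda$ the weight lattice of $G_{\rm sc}$. We parametrize infinitesimal characters by Weyl group orbits of weights $\lambda\in\frh^*$ and write $\HC_\lambda$ accordingly. The stabilizer of $\lambda$ is $W_\lambda$. We call $\lambda$ {\bf dominant} if no positive coroot takes a negative integer value on it.

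Let $S$ be the ring of formal power series on $\frh^*$ and $S^\lambda=S^{W_\lambda}$. The Harish-Chandra isomorphism, followed by translation by $\lambda$, identifies the completion of $Z$ with $S^\lambda$. We put $\frh\subset S$ in degree two. The resulting grading on $Z/\chi^n$ depends only on $\chi$.
\end{remarkl}

\begin{defi}
A graded cover of $\HC_\chi$ is {\bf compatible with the center} if $Z/\chi^n\to\op{End}(vX)$ is homogeneous whenever $\chi^n$ kills $vX$. A graded cover of $\HC$ is a family of graded covers of all $\HC_\chi$. It is {\bf compatible with translation} if the translation functor $T_\lambda^\mu:\HC_\lambda\to\HC_\mu$ lifts whenever $\lambda,\mu$ are dominant, $\lambda$ is regular and $\lambda-\mu\in\Lambda$. No coherence between these lifts is required.
\end{defi}

\section{Graded covers and derivations}

\begin{remarkl}
In this section $A$ is a basic $S^\lambda$-algebra, finite as a module, with a fixed complete set of primitive orthogonal idempotents $e_y$. Let $\frm$ be the maximal ideal of $S^\lambda$ and $A_n=A/\frm^nA$. We write $A\op{-Modf}$ for the category of finite dimensional modules and $L_y$ for its simple objects.

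An {\bf Euler derivation} is a $\CC$-linear derivation $D$ of $A$ with $D(f\cdot1)=d f\cdot 1$ for all $f\in S^\lambda$ homogeneous of degree $d$. It acts on each $A_n$, so it has a Jordan decomposition, and its semisimple part is again an Euler derivation. By a {\bf grading} on $A$ we mean a semisimple Euler derivation with integer eigenvalues. Equivalently, it is a compatible family of $\ZZ$-gradings on the $A_n$ which is homogeneous on $S^\lambda$. By \cite[2.1]{RS} the finite dimensional graded modules then form a graded cover of $A\op{-Modf}$.
\end{remarkl}

\begin{lemma}\label{cov}
Every graded cover of $A\op{-Modf}$ compatible with the action of $S^\lambda$ is cover-equivalent to one given by a grading which kills the $e_y$.
\end{lemma}

\begin{proof}
For $X$ in the cover, $\frm^nvX$ is a sum of images of homogeneous endomorphisms, so it comes from a subobject $\frm^nX$. It follows that the objects killed by $\frm^n$ form a graded cover of $A_n\op{-Modf}$. By \cite[2.4, 2.7]{RS} the module $A_ne_y$ has a lift $P_{y,n}$, unique up to shift. We choose the shifts so that $P_{y,n}=P_{y,n+1}/\frm^nP_{y,n+1}$. By lifting generators we make the identifications $vP_{y,n}\cong A_ne_y$ compatible.

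Put $P_n=\bigoplus_yP_{y,n}$. We obtain compatible gradings on $A_n=\op{End}(vP_n)^{\rm opp}$. The cover-equivalences $\bigoplus_i\op{Hom}(P_n,-[i])$ of \cite[5.1]{RS} extend one another, and together they give the required one.
\end{proof}

\begin{defi}
Let $B$ be a second such algebra, over $S^\mu\subset S^\lambda$. Let $X$ be a $B$-$A$-bimodule which is central and finite over $S^\mu$. For derivations $D'$ of $B$ and $D$ of $A$, a {\bf connection} on $X$ is a linear map $\nabla$ with
$$\nabla(bxa)=D'(b)xa+b\nabla(x)a+bxD(a).$$
\end{defi}

\begin{lemma}\label{conn}
Let $D',D$ be Euler derivations. If $X$ has a connection for $(D',D)$, it has one for their semisimple parts. If $D',D$ are gradings, then $X\otimes_A-$ lifts if and only if $X$ has a connection. In particular, two gradings on $A$ give cover-equivalent covers if and only if they have the same class in the Hochschild cohomology $\HH^1(A)$.
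\end{lemma}

\begin{proof}
A connection acts on the quotients of $X$ by the powers of the maximal ideal of $S^\mu$. Let $X_c$ denote its generalized eigenspaces there. Eigenvalues add under multiplication, which gives the first claim. For gradings, we put $X_c$ in degree $\lfloor\op{Re}c\rfloor$ and obtain a graded bimodule, hence a lift. Conversely, a lift evaluated on the $A_n$ grades $X$, and the degree operator is a connection. Finally, on $X=A$ a connection must have the form $a\mapsto D(a)+ca$, and this is one exactly when $D'=D+\op{ad}c$.
\end{proof}

\begin{lemma}\label{tori}
Let $D,D'$ be semisimple Euler derivations of $A$ which kill the $e_y$. There is an $S^\lambda$-linear automorphism $\Phi$ fixing the $e_y$ such that $\Phi D\Phi^{-1}$ commutes with $D'$.
\end{lemma}

\begin{proof}
Let $G_n$ be the smallest algebraic subgroup of $\op{Aut}(A_n)\times\CC^\times$ whose Lie algebra contains $(D,1)$ and $(D',1)$. It is connected, and $G_{n+1}\to G_n$ is onto. Each $(g,c)\in G_n$ fixes the $e_y$ and multiplies the image of the degree $d$ part of $S^\lambda$ by $c^d$.

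Choose maximal tori $T_n,T_n'$ whose Lie algebras contain $(D,1)$ and $(D',1)$ respectively. Choosing them inductively inside preimages, we arrange that each maps onto its predecessor. Suppose $g_n$ conjugates $T_n$ to $T_n'$. A lift of $g_n$ conjugates $T_{n+1}$ to a maximal torus of the preimage of $T'_n$. After correction by an element of the kernel of $G_{n+1}\to G_n$, it conjugates $T_{n+1}$ to $T'_{n+1}$. In the limit we obtain a pair $(g,c)$, and we take $\Phi=\exp(-(\log c)D')\,g$.
\end{proof}

\section{Harish-Chandra modules and principal series}

\begin{remarkl}[{\bf The algebra $A_\lambda$}]
Let $\mathcal R$ be the Hecke algebra of $K$-finite distributions on $G$ supported on $K$, see \cite[Ch.~I]{KV}. Choose a finite set of $K$-types which meets each of the finitely many simple objects of $\HC_\lambda$, and let $p\in\mathcal R$ be its idempotent. By a theorem of Harish-Chandra, $p\mathcal Rp$ is finite over $Z$, see \cite[3.4.1]{Wa}. The functor $X\mapsto pX$ identifies $\HC_\lambda$ with the finite dimensional modules over the completion $p\mathcal Rp\otimes_ZS^\lambda$. Let $A_\lambda$ be the basic algebra of this completion, so that $\HC_\lambda\cong A_\lambda\op{-Modf}$.

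The algebra $A_\lambda$ has finite global dimension. Indeed, the relative Koszul resolution shows that the category of all $(\frg,K)$-modules has finite homological dimension. So a simple module has a finite resolution by finitely generated projectives. Apply the exact functor $X\mapsto pX\otimes_ZS^\lambda$. It preserves finitely generated projectives, because enlarging $p$ does not change the Morita class of the completion.
\end{remarkl}

\begin{remarkl}[{\bf Translation functors}]\label{trans}
Let $\lambda,\mu$ be dominant with $\lambda-\mu\in\Lambda$ and $W_\lambda\subset W_\mu$. The functors $T=T_\lambda^\mu$ and $T^*=T_\mu^\lambda$ are exact and biadjoint, and translations of the type of $T$ are transitive \cite{BG}. Both functors are $S^\mu$-linear by \cite[Thm.~8]{So1}, and the adjunction induces an isomorphism
$$S^\lambda\otimes_{S^\mu}X\;\overset\sim\to\;TT^*X,$$
compare \cite{BeGi}. Indeed, by \cite{BG} both sides are sums of $|W_\mu/W_\lambda|$ copies of the identity functor on all $\frg$-modules with generalized infinitesimal character $\mu$. So the map is a matrix over the local ring $S^\mu$. It is invertible because it is so on the antidominant projective of $\mathcal O$, by the Endomorphismensatz \cite{So1}.

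Put $A=A_\lambda$ and $B=A_\mu$, and extend the functors to finitely generated modules by continuity. Then $T^*B$ is projective with basic endomorphism ring. So it is isomorphic to $Ae$, where $e$ is the sum of those $e_y$ with $TL_y\ne0$. We get
$$E:=eAe=B\otimes_{S^\mu}S^\lambda,\qquad T=eA\otimes_A-,\qquad T^*=Ae\otimes_B-.$$
The $B$-module $eA$ is projective, since $T$ has an exact right adjoint.

Sending a derivation $D$ to $b\mapsto eD(b)e$ defines a restriction map
$$r_\mu:\HH^1(A)\to\HH^1(B,E)=\HH^1(B)\otimes_{S^\mu}S^\lambda .$$
A connection on $eA$ must have the form $x\mapsto eD(x)+cx$ with $c\in E$. Hence
\begin{equation}\label{crit}
eA\text{ has a connection for }(D',D)\iff r_\mu[D]=[D']\otimes1 .
\end{equation}
\end{remarkl}

\begin{remarkl}[{\bf Walls}]
From here to the end of Section~\ref{weights}, $\lambda$ is regular and dominant, $A=A_\lambda$, and $W$ is the integral Weyl group of $\lambda$. For each simple reflection $s$ of $W$ choose a dominant $\mu\in\lambda+\Lambda$ with stabilizer $\{1,s\}$. We write $e_s,E_s,B_s,r_s$ for the corresponding objects and $\alpha_s\in\frh\subset S$ for the coroot. We drop the index when $s$ is fixed. Thus $E=B\oplus B\alpha$ is free over $B$ with basis $1,\alpha$. It has an involution $\sigma$ which fixes $B$ and negates $\alpha$.

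The wall-crossing functor $\theta_s=T^*T$ is self-adjoint and $S^W$-linear. By \cite{BG}, the elements $[\theta_s]-1$ satisfy the Coxeter relations of $W$ in the split Grothendieck ring of projective functors.
\end{remarkl}

\begin{remarkl}[{\bf Generic principal series}]\label{ps}
Fix a minimal parabolic subgroup. Let $M$ be its compact Levi factor, $\fra$ the complexified Lie algebra of its split part and $W_\fra$ the little Weyl group. Let $\Gamma$ be the finite set of pairs $\gamma=(\tau,\nu)\in\hat M\times\fra^*$ whose principal series $I_\gamma$ lies in $\HC_\lambda$. Let $R$ be the ring of formal power series on $\fra^*$ and $\KK$ its field of fractions. Deforming $\nu$ gives an $A\otimes R$-module, free of finite rank over $R$. We denote its generic fibre by $V_\gamma$. We need the following classical facts.

\begin{enumerate}
\item[(a)] $V_\gamma$ is absolutely simple and $\dim_\KK e_yV_\gamma=[I_\gamma:L_y]$. The ring $S$ acts on it through a surjection $\varphi_\gamma:S\to R$.
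\item[(b)] $W_\fra$ acts freely on $\Gamma$, and the annihilator of $V_\gamma$ in $A$ depends only on the orbit of $\gamma$.
\item[(c)] $A$ acts faithfully on $\bigoplus_\gamma V_\gamma$.
\item[(d)] There is an action of $W$ on $\Gamma$, the cross action, with the following properties. If $\varphi_\gamma(\alpha_s)=0$, then $s\gamma=\gamma$ and $e_sV_\gamma=0$. Otherwise $s\gamma\ne\gamma$, and
$$0\neq e_sV_{s\gamma}\cong\sigma_s^*(e_sV_\gamma),\qquad[\theta_sI_\gamma]=[I_\gamma]+[I_{s\gamma}].$$
\end{enumerate}

Statements (a) and (b) follow from the generic irreducibility of principal series, the standard intertwining operators and the regularity of $\lambda$.

For (c), irreducible unitary representations separate the elements of $\mathcal R$, and each of them is a subquotient of a principal series \cite[3.5]{Wa}. So the algebraic families of principal series embed $p\mathcal Rp$ in a finite product of matrix algebras over $\CC[\fra^*]$. This is an injection of finite $Z$-modules and remains injective after completion.

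For (d) see \cite{SV} and \cite[Ch.~7, 8]{Vo}. We recall the argument, which does not use linearity of $G$. Regard $\gamma$ as a highest weight, that is, an irreducible representation of a maximally split Cartan subgroup. Identify the complexified Lie algebra of this subgroup with $\frh$ so that $d\gamma+\rho_M=\lambda$. Then $\varphi_\gamma$ is restriction to $\fra^*$. One gets $w\gamma$ by twisting with $w^{-1}\lambda-\lambda$ and returning to the dominant chamber of $M$ by the dot action. By the tensor identity, $T_\lambda^\mu$ twists the parameter of a deformed principal series by $\mu-\lambda$, unless $\mu$ is orthogonal to a root of $M$, in which case it gives zero. For $\mu$ on the wall of $s$, the parameters $\gamma$ and $s\gamma$ have the same twist. So $e_sV_\gamma$ and $e_sV_{s\gamma}$ are isomorphic over $B_s\otimes\KK$, while $\alpha_s$ acts on them by opposite scalars. The tensor identity for $T^*$ gives the last formula.
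\end{remarkl}

\begin{remarkl}[{\bf The generic algebra}]\label{gen}
Let $\Sigma$ be the set of $f\in S^W$ with $\varphi_\gamma(f)\ne0$ for all $\gamma$. We denote localization at $\Sigma$ by a bar. As $R$ is finite over each $\varphi_\gamma(S^W)$, there are no strict inclusions among the primes $S^W\cap\ker\varphi_\gamma$. Hence they become maximal after localization, and $\bar A$ maps onto each $\op{End}_\KK V_\gamma$. By (c) we have $A\subset\bar A$, and $\bar A$ is a product of these matrix algebras, one for each annihilator. Their centers are algebraic over the image of $S^W$. So every $S^W$-linear derivation of $\bar A$, or of $\bar E_s$, is inner.

We regard the center $Z(\bar A)$ as a ring of functions $\Gamma\to\KK$. It is stable under $W$. Indeed, by (d) the reflection $s$ acts as $\sigma_s$ on the factor $Z(\bar E_s)$ and trivially on the complementary factor.
\end{remarkl}

\begin{defi}
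An index $y$ is {\bf extremal} if $L_y$ occurs in $I_\gamma$ only for $\gamma$ in a single $W_\fra$-orbit, and there with multiplicity one.
\end{defi}

\begin{lemma}\label{extr}
Every indecomposable projective $A$-module is a direct summand of some $\theta_{s_1}\cdots\theta_{s_n}(Ae_y)$ with $y$ extremal.
\end{lemma}

\begin{proof}
By adjunction we have to show that for each simple $L$ some product $\theta$ of wall-crossing functors satisfies $[\theta L:L_y]\ne0$ with $y$ extremal.

We use Casselman's Jacquet functor $J$, see \cite[Ch.~4]{Wa}. It is exact, kills no nonzero object, and commutes with $Z$ and with tensoring by finite dimensional modules. Its values are $(\frg,M)$-modules of finite length whose composition factors are highest weight modules. The theorem of Hecht and Schmid on characters of Jacquet modules \cite[\S3]{HS}, together with the induced character formula, gives
$$[JI_\gamma]=\sum_{w\in W_\fra}[\op{Ver}(w\gamma)].$$
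Here $\gamma\mapsto\op{Ver}(\gamma)$ enumerates the generalized Verma modules of our infinitesimal character which are induced from simple $(\fra\oplus\op{Lie}(M)_\CC,M)$-modules.

In a regular block of $\mathcal O$, every indecomposable projective is a summand of a module obtained from the dominant Verma module by wall-crossing. Hence for suitable $\theta$ the module $J\theta L=\theta JL$ has a composition factor $Y$ with dominant highest weight. Choose a composition factor $L_y$ of $\theta L$ with $[JL_y:Y]\neq0$. By dominance, $Y$ occurs in only one $\op{Ver}(\gamma)$, and there once. Since $W_\fra$ acts freely and $[I_\gamma:L_y]\le[JI_\gamma:Y]$, the index $y$ is extremal.
\end{proof}

\section{Lattices stable under wall-crossing}

\begin{defi}
Fix $s$. A {\bf wall involution} is an automorphism $\sigma'=u\sigma u^{-1}$ of $E$, where $u$ is an $S$-linear automorphism congruent to the identity modulo $\alpha E$. Its ring of invariants is $B'=u(B)$.
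\end{defi}

\begin{remarkl}\label{same}
Such a $u$ is the exponential of an $S$-linear derivation, so by \ref{gen} it fixes the center. Thus $\sigma'$ and $\sigma$ agree on $Z(\bar E)$ and differ by an inner automorphism of $\bar E$. In particular \ref{ps}(d) also holds for $\sigma'$.
\end{remarkl}

\begin{lemma}[{\bf Perturbing a wall}]\label{pert}
For every wall involution and every finitely generated projective $A$-module $P$ we have $Ae\otimes_{B'}eP\cong\theta_sP$.
\end{lemma}

\begin{proof}
For an $E$-module $X$, the map $x\mapsto\alpha\otimes x-1\otimes\alpha x$ gives an exact sequence
$$0\to\sigma^*X\to E\otimes_BX\to X\to0,$$
and likewise for $\sigma'$ and $B'$. Take $X=eP$, which is projective over $B$. Splicing the sequences for $X$ and $\sigma^*X$, we get an infinite coresolution of $X$ by projective $E$-modules. These are projective over $B'$, and $B'\cong B$ has finite global dimension. So $X$ is projective over $B'$.

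Write $X=X_0\oplus X_1$, where $X_0$ is projective over $E$ and $X_1$ has no projective summand. Since $\sigma'$ is the identity modulo $\alpha$, it fixes the isomorphism classes of projectives. Hence $E\otimes_{B'}X_0\cong X_0\oplus X_0$. The projective module $E\otimes_{B'}X_1$ maps onto $X_1$ with kernel $\sigma'^*X_1$, which has no projective summand. It is therefore the projective cover of $X_1$. So the isomorphism class of $E\otimes_{B'}X$ does not depend on $\sigma'$. Now apply $Ae\otimes_E-$.
\end{proof}

\begin{prop}[{\bf Criterion for innerness}]\label{inner}
Let $x\in\bar A$ satisfy $[x,A]\subset A$. Suppose that for each $s$ there is a wall involution with $e_sxe_s\in\bar B_s'+E_s$. Then $x\in A+Z(\bar A)$.
\end{prop}

\begin{proof}
Since $x-\sum_ye_yxe_y\in A$, we may assume that $x$ commutes with the $e_y$. The image of $A$ in $\op{End}_\KK V_\gamma$ is a full $R$-lattice stable under $\op{ad}x$. So the differences of the eigenvalues of $x$ on $V_\gamma$ are integral over $R$. Let $z(\gamma)\in\KK$ be the mean of these eigenvalues. Being a normalized reduced trace, $z$ lies in $Z(\bar A)$.

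Suppose $s\gamma\ne\gamma$. As $R$ is integrally closed, the mean eigenvalue of $x$ on $eV_\gamma$ is congruent to $z(\gamma)$ modulo $R$. By \ref{same}, the mean eigenvalue of $x$ on $eV_{s\gamma}$ equals that of $\sigma'(exe)$ on $eV_\gamma$. But $\sigma'(exe)-exe$ lies in $E$ and so has trace in $R$. Hence $z(s\gamma)\equiv z(\gamma)$ modulo $R$. Subtracting from $x$ the $W$-average of $z$ preserves the hypothesis. We may therefore assume that all eigenvalues of $x$ are integral over $R$, and we will show $x\in A$.

Call a finitely generated projective module $P$ \emph{stable} if $xP\subset P$ inside $\bar P$. This property depends only on the isomorphism class and passes to direct sums and summands.

Let $y$ be extremal. By \ref{ps}(b),(c), the ring $e_y\bar Ae_y$ acts faithfully on a single line $e_yV_\gamma$. On this line $x$ acts by an element of $R=\varphi_\gamma(S)$. So $xe_y\in Se_y$. The formula $xa=[x,a]e_y+axe_y$ for $a\in Ae_y$ now shows that $Ae_y$ is stable.

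Next let $P$ be stable. Fix $s$ and write $exe=b+c$ with $b\in\bar B'$ and $c\in E$. For $a\in Ae$ and $p\in eP$ we have
$$x(a\otimes p)=([x,a]e+ac)\otimes p+a\otimes(e\,x\,p-cp)$$
in $\bar Ae\otimes_{\bar B'}e\bar P$. Thus $Ae\otimes_{B'}eP$ is stable, and by \ref{pert} so is $\theta_sP$. By \ref{extr} the module $A$ itself is stable, which means $x\in A$.
\end{proof}

\section{Gradings which are trivial on the center}

\begin{lemma}[{\bf The center controls the walls}]\label{wall}
Every diagonalizable $S$-linear derivation $D$ of $E$ commutes with some wall involution.
\end{lemma}

\begin{proof}
Let $\fru_n$ be the space of $S$-linear derivations of $E$ with image in $\alpha^nE$. We have $[\fru_n,\fru_k]\subset\fru_{n+k}$, and $\op{ad}D$ is diagonalizable on $\fru_n$. The derivation $D_0=(D+\sigma D\sigma)/2$ commutes with $\sigma$ and lies in $D+\fru_1$.

Consider a derivation $D+\nu+\beta$, where $\nu\in\fru_1$ commutes with $D$ and $\beta\in\fru_n$ for some $n\ge1$. Write $\beta=\beta_0+[D,\eta]$ with $\beta_0,\eta\in\fru_n$ and $[D,\beta_0]=0$. Conjugation by $\exp\eta$ moves our derivation into $D+(\nu+\beta_0)+\fru_{n+1}$.

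Starting from $D_0$, this process converges $\alpha$-adically. We obtain an $S$-linear automorphism $u$, congruent to the identity modulo $\alpha$, with $uD_0u^{-1}=D+\nu$, where $\nu\in\fru_1$ commutes with $D$. On each $E/\frm^nE$ this is the Jordan decomposition. The involution $u\sigma u^{-1}$ commutes with $D+\nu$, hence with $D$.
\end{proof}

\begin{thm}[{\bf Rigidity}]\label{rigid}
Every semisimple $S$-linear derivation $D$ of $A$ which kills the $e_y$ is inner.
\end{thm}

\begin{proof}
By $S$-linearity, all eigenvalues of $D$ on $A_n$ occur on $A_1$. So $D$ is diagonalizable on $A$. Write $D=\op{ad}x$ with $x\in\bar A$, and use \ref{wall} to choose wall involutions $\sigma_s'$ commuting with $D$. Then
$$d_s=\sigma_s'(e_sx)-e_sx$$
is central in $\bar E_s$. We extend it by zero to an element of $Z(\bar A)$, which satisfies $sd_s=-d_s$. It suffices to find $z\in Z(\bar A)$ with $sz-z=d_s$ for all $s$. For then $e_s(x-z)\in\bar B'_s$, and \ref{inner} applies to $x-z$.

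We claim that for two simple reflections $s,t$ there is a function $z:\Gamma\to\KK$ with $sz-z=d_s$ and $tz-z=d_t$. Granting this, any two of the affine involutions $z\mapsto sz-d_s$ of $\KK^\Gamma$ have a common fixed point. So they satisfy the Coxeter relations and define an affine action of the finite group $W$. It preserves $Z(\bar A)$, and averaging produces the required fixed point.

We prove the claim on each orbit of $W'=\langle s,t\rangle$. The graph on the orbit with edges $\{\gamma,s\gamma\}$ and $\{\gamma,t\gamma\}$, loops omitted, is a path or a cycle. On a path the equations can be solved successively.

On a cycle neither $s$ nor $t$ has a fixed point. Let $W$ act on the Grothendieck group of $\HC_\lambda$ by $s=[\theta_s]-1$. By \ref{ps}(d), the element $\sum_{w\in W'}w$ sends $[I_\gamma]$ to a sum of classes of principal series, which is not zero. On the other hand it kills each $[L]$ with $\theta_sL=0$ or $\theta_tL=0$. Hence there is a $y$ with $e_y\in E_s\cap E_t$ and $e_yV_\gamma\ne0$. By \ref{ps}(d) again, $\dim e_yV_\gamma$ is constant on the orbit. Let $z(\gamma)$ be the mean eigenvalue of $x$ on $e_yV_\gamma$. The element
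$$g=\sigma'_s(e_y)e_y+(e_s-\sigma'_s(e_y))(e_s-e_y)$$
is congruent to $e_s$ modulo $\alpha_s$, so it is a unit of $E_s$. It conjugates $e_y$ to $\sigma_s'(e_y)$, and it commutes with $x$ because $D$ kills it. Using \ref{same} we find
$$\op{tr}(e_yx\mid V_{s\gamma})=\op{tr}(ge_yg^{-1}(x+d_s)\mid e_sV_\gamma)=\op{tr}(e_y(x+d_s)\mid V_\gamma).$$
Thus $z(s\gamma)=z(\gamma)+d_s(\gamma)$. The same holds for $t$.
\end{proof}

\begin{cor}\label{conj}
Let $D,D'$ be semisimple Euler derivations of $A$ which kill the $e_y$. There is an $S$-linear automorphism $\Phi$ fixing the $e_y$ such that $\Phi D\Phi^{-1}-D'$ is inner.
\end{cor}

\begin{proof}
For $\Phi$ as in \ref{tori}, the difference is semisimple and $S$-linear and kills the $e_y$.
\end{proof}

\section{Averaging derivations}

\begin{defi}
For an $S^W$-module $N$ put $H^i(A,N)=\HH^i(A,A\otimes_{S^W}N)$, and similarly for $B=B_s$. Restriction gives a map
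$$r_s:H^i(A,N)\to\HH^i(B,E\otimes_{S^W}N)=H^i(B,N)\oplus\alpha H^i(B,N).$$
We say that a class $\xi$ {\bf descends to the walls} if $r_s\xi$ lies in the first summand for every $s$.
\end{defi}

\begin{prop}\label{proj}
There are projectors $\Pi$ of the spaces $H^i(A,N)$ onto the classes which descend to the walls. They commute with the connecting map $\HH^0(A,\bar A/A)\to\HH^1(A)$. For $f\in S^W$ they also commute with the map $\HH^1(A)\to\HH^0(A)$ given by $D\mapsto D(f)$.
\end{prop}

\begin{proof}
\emph{Transfers.} A projective functor is a summand of some $F\otimes-$ with $F$ finite dimensional. Evaluation and coevaluation make $F^*\otimes-$ both a left and a right adjoint. The two resulting mates of a transformation $F\otimes-\to F'\otimes-$ coincide. Indeed, on any finite collection of $Z$-finite modules the transformation is given by an element of $(\op{Hom}(F,F')\otimes\op U(\frg))^\frg$. For such elements the assertion may be tested on finite dimensional modules. There it holds because the two adjunction isomorphisms are transposes of each other under the trace pairing.

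So each projective functor $\theta$ has a preferred biadjoint $\theta^*$. We regard the translation functors and their products as bimodules, projective on both sides and central over $S^W$. A class $\xi\in H^i(A,N)$ is a morphism $A\to A\otimes N[i]$ in the derived category of bimodules. Its transfer is the composite
$$\Tr_\theta\xi:\quad\op{Id}\to\theta^*\theta\xrightarrow{\theta^*\xi\theta}\theta^*\theta\otimes N[i]\to\op{Id}\otimes N[i].$$
Since mates coincide, $\Tr_\theta$ depends only on the isomorphism class of the projective functor $\theta$ and is additive in $\theta$. Moreover $\Tr_{\theta\theta'}=\Tr_{\theta'}\Tr_\theta$. Hence the operators $\Tr_{\theta_s}-1$ define an action of $W$ on $H^i(A,N)$. Let $\Pi_0$ be the projector onto the sign component $\bigcap_s\ker\Tr_{\theta_s}$.

\emph{The kernel of $\Tr_{\theta_s}=\Tr_T\Tr_{T^*}$.} In the notation of \ref{trans}, one adjunction is the standard one. The counit $\phi:E=TT^*\to B$ of the other is a Frobenius form. Any two such forms differ by a unit of $E$ which centralizes $B$, and such a unit is central. So there is a central unit $\upsilon$ of $E$ such that $\phi(c)$ is the coefficient of $\alpha$ in $\upsilon c$. The unit of this adjunction, restricted to $E$, sends $e$ to $\upsilon^{-1}\alpha\otimes e+\upsilon^{-1}\otimes\alpha$. Therefore
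$$\Tr_{T^*}\xi=\phi(r_s\xi),\qquad r_s\Tr_T\xi'=2\upsilon^{-1}\alpha\,\xi'.$$
The second formula shows that $\Tr_T$ is injective. By the first,
\begin{equation}\label{ker}
\Tr_{\theta_s}\xi=0\iff\upsilon\, r_s\xi\in H^i(B,N).
\end{equation}

\emph{Removing $\upsilon$.} Put $\delta=\Pi_0(1)\in Z(A)$. Central elements in the image of $\Tr_T$ kill every simple module $L$. If $TL=0$ this is clear, and otherwise it follows from the second formula. As $1-\delta$ is a sum of such elements for various $s$, the element $\delta$ is a unit. By \eqref{ker}, $\upsilon\delta$ is a central unit of $B$. So \eqref{ker} says that $\xi$ descends to the walls exactly when $\delta\xi$ is in the sign component. We put $\Pi\xi=\delta^{-1}\Pi_0(\delta\xi)$.

Transfers commute with the connecting map by construction. If $D$ is viewed as a self-extension of the bimodule $A$, then $D(f)$ is the map from quotient to submodule induced by the commutator with $f$. As $f$ is central on all our bimodules, this commutes with transfers too. Both maps commute with multiplication by $\delta$.
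\end{proof}

\begin{prop}\label{euler}
If $A$ has an Euler derivation, then exactly one class $\fre_\lambda\in\HH^1(A)$ of Euler derivations descends to the walls.
\end{prop}

\begin{proof}
Let $D$ be an Euler derivation and let $D'$ represent $\Pi[D]$. For $f\in S^W$ the element $D(f)$ comes from $S^W$, so it descends to the walls. Hence $D'(f)=\Pi(D(f))=D(f)$. Thus $D'-D$ is $S^W$-linear. By \ref{gen} it is inner on $\bar A$, so it is $S$-linear. Therefore $D'$ is an Euler derivation.

For unicity, let $D$ be an $S$-linear derivation whose class descends to the walls. By \ref{gen} this class is the image of an element $\xi\in\HH^0(A,\bar A/A)$, and it is also the image of $\Pi\xi$. A representative $x\in\bar A$ of $\Pi\xi$ satisfies $[x,A]\subset A$ and $e_sxe_s\in\bar B_s+E_s$ for all $s$. By \ref{inner}, $D$ is inner.
\end{proof}

\section{A grading from weights}\label{weights}

\begin{prop}\label{exist}
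The algebra $A$ has a grading which kills the $e_y$ and for which the radical lies in positive degrees.
\end{prop}

\begin{proof}
\emph{Reduction to semisimple $\frg$.} The split part of the center of $G$ is a direct factor, and it only adjoins to $A$ central power series variables of degree two. After removing it, $G$ is the product of a compact central torus $C$ and a subgroup $G_1$ in Harish-Chandra's class with semisimple Lie algebra. The $G$-modules on which $C$ acts by a given character are the $G_1$-modules on which the finite group $C\cap G_1$ acts by its restriction. So we may assume that $\frg$ is semisimple.

Let $U$ be a maximal unipotent subgroup of $G_{\rm sc}$ and $X=G_{\rm sc}/U$. Let $K_\CC$ be the complexification of $K$, with Lie algebra $\frk$, and let $\vartheta$ be the Cartan involution. By localization \cite[\S\S2.5, 3.3]{BB}, $\HC_\lambda$ is equivalent to the category of $K_\CC$-equivariant perverse sheaves on $X$ which are monodromic for the Cartan torus, with generalized eigenvalue determined by $\exp(2\pi i\lambda)$. Up to a constant, $\frh\subset S$ acts by the logarithm of the unipotent part of the monodromy.

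\emph{Reduction to monodromy of finite order.} Write $\lambda=\lambda_0+\sum_{j\ge1}c_j\lambda_j$, with all $\lambda_j\in\Lambda\otimes\QQ$ and $1,c_1,c_2,\dots$ linearly independent over $\QQ$. Let $\omega$ be a rational combination of the $\lambda_j$ with $j\geq1$ which is orthogonal only to those roots which are orthogonal to all of them. The integral roots are among these. So after changing $\lambda$ within its Weyl group orbit, we may assume that $\lambda$ is dominant and that $\omega$ is nonnegative on the positive coroots.

Suppose that the orbit of a Borel subalgebra $\mathfrak b$ carries a nonzero equivariant local system with our monodromy. Let $\mathfrak c\subset\mathfrak b$ be a $\vartheta$-stable Cartan subalgebra. Then $\lambda$ is rational on $\mathfrak c\cap\frk$, so $\vartheta\lambda_j=-\lambda_j$ for $j\ge1$. Hence the parabolic $\frq\supset\mathfrak b$ defined by $\omega$ is opposite to $\vartheta\frq$. In particular $\frk+\frq=\frg$, and the $\lambda_j$ with $j\ge1$ are characters of $\frq$ which vanish on $\frk\cap\frq$.

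The parabolics of this type with these two properties form a union of open $K_\CC$-orbits. Let $X'\subset X$ be its preimage. No nonzero object of our category is supported outside $X'$, so restriction to $X'$ is an equivalence. For a suitable $n>0$ there are invertible $K_\CC$-invariant functions $f_j$ on $X'$, homogeneous of weight $n\lambda_j$. Twisting by the rank one local system of $\prod f_j^{c_j/n}$ or its inverse replaces $\lambda$ by $\lambda_0$. It does not change the unipotent part of the monodromy.

\emph{Weights.} Now the simple objects $L_y$ are intermediate extensions of local systems with finite monodromy. Fix an isomorphism $\CC\cong\overline{\QQ}_\ell$. By \cite[\S6.1]{BBD} we can identify our category with the category of successive extensions of the corresponding equivariant $\ell$-adic sheaves over some $\overline{\mathbb F}_q$. We can take the $L_y$ defined over $\mathbb F_q$ and pure of weight zero. Equivariant extension groups are computed on finite dimensional approximations of the Borel construction. So \cite[5.1.15]{BBD} shows that the eigenvalues of Frobenius on $\op{Ext}^1(L_y,L_{y'})$ have integer weights $\ge1$.

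Pull-back by Frobenius is an autoequivalence. Together with the Frobenius structures on the $L_y$ it gives an automorphism of $A$ which fixes the $e_y$. Its action on $\op{rad}A/\op{rad}^2A$ is dual to the action on the above extension groups. It multiplies the logarithm of the monodromy by $q^{-1}$. Hence it acts on every $A_n$, with eigenvalues of integer weight, and these weights are negative on the radical. Let the component of degree $d$ be the sum of the generalized eigenspaces of weight $-d$. This is a grading with the required properties.
\end{proof}

\section{Proof of the Main Theorem}

\begin{remarkl}[{\bf Regular characters}]\label{reg}
Let $\lambda$ be regular and dominant. By \ref{exist} and \ref{euler} we have the class $\fre_\lambda$. We claim that it contains a grading which kills the $e_y$. Adding an inner derivation to any representative, we find one which kills the $e_y$. Let $D'$ be its semisimple part. By \ref{conn} and \eqref{crit} the class of $D'$ descends to the walls, so it equals $\fre_\lambda$. By \ref{conj}, $D'$ differs by an inner derivation from a conjugate of the grading in \ref{exist}. This proves the claim.
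\end{remarkl}

\begin{lemma}[{\bf Singular characters}]\label{sing}
Let $\mu$ be dominant. There is a unique class $\fre_\mu\in\HH^1(A_\mu)$ such that $r_\mu\fre_\lambda=\fre_\mu\otimes1$ for all regular dominant $\lambda\in\mu+\Lambda$. It contains a grading and depends only on the infinitesimal character of $\mu$. For regular $\mu$ it is the class of \ref{euler}.
\end{lemma}

\begin{proof}
Fix $\lambda$ and put $B=A_\mu$. The group $W_\mu$ is generated by simple reflections $s$ of $W$, and $T_\lambda^\mu$ factors through the wall of each of them. As $\fre_\lambda$ descends to this wall, \ref{trans} shows that $r_\mu\fre_\lambda$ lies in $\HH^1(B)\otimes_{S^\mu}S^s$. So it is $W_\mu$-invariant, and it equals $\fre_\mu\otimes1$ for a unique $\fre_\mu$.

Translation between two regular dominant weights is an $S$-linear equivalence which commutes with translation to $\mu$ and to the walls. By the unicity in \ref{euler} it matches their classes. Hence $\fre_\mu$ is independent of $\lambda$ and agrees with the earlier class when $\mu$ is regular. Any other dominant weight in the orbit of $\mu$ has the form $w\mu$, where $w$ keeps the positive integral roots positive. Since $T_{w\lambda}^{w\mu}=T_\lambda^\mu$, and likewise for the walls, it gives the same class.

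Let $D\in\fre_\lambda$ be a grading as in \ref{reg}. Let $\pi:E=B\otimes_{S^\mu}S\to B$ be the average over $W_\mu$. Then $D'=\pi\circ D|_B$ is an Euler derivation in $\fre_\mu$. It agrees with $D$ on $B_1=E/\frm E$. So it has integer eigenvalues on $B_1$, and hence on all $B_n$. Its semisimple part is a grading, which by \ref{conn} and \eqref{crit} also lies in $\fre_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{pos}]
For each infinitesimal character choose a grading in the class of \ref{sing}. This gives a graded cover of $\HC$ compatible with the center. By \eqref{crit} and \ref{conn} it is compatible with translation. This proves (1).

Consider any graded cover with both compatibilities. By \ref{cov} it is given by gradings $D_\mu$ on the algebras $A_\mu$. By \ref{conn} and \eqref{crit} we have $r_\mu[D_\lambda]=[D_\mu]\otimes1$ for all regular dominant $\lambda\in\mu+\Lambda$. In particular $[D_\lambda]$ descends to the walls, so $[D_\lambda]=\fre_\lambda$ by \ref{euler}. It follows that $[D_\mu]=\fre_\mu$ for all $\mu$. Now (2) follows from \ref{conn}.

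Finally let $\lambda$ be regular, and let $D\in\fre_\lambda$ be a grading as in \ref{reg}. By \ref{cov}, a graded cover of $\HC_\lambda$ compatible with the center is given by a grading $D'$ which kills the $e_y$. By \ref{conj} and \ref{conn} it is cover-equivalent to the cover given by some $\Phi D\Phi^{-1}$. The latter is the push-forward of the cover in (1) along the autoequivalence induced by $\Phi$. This autoequivalence is $Z$-linear and fixes the simple objects. In particular it preserves each block. So the statement for a single block follows by extending its cover to the other blocks by the one in (1). This proves (3). Taking for $D$ the grading of \ref{exist} instead proves the corollary.
\end{proof}

\end{document}
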